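\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{cons}[lem]{Construction}
\newtheorem{fact}[lem]{Fact}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\coShv}{\mathrm{coShv}}
\newcommand{\ccoShv}{\widehat{\mathrm{coShv}}}
\newcommand{\Prd}{\mathrm{Pr}^{\mathrm{dual}}}
\newcommand{\Homd}{\underline{\mathrm{Hom}}^{\mathrm{dual}}}
\newcommand{\WhC}{\mathcal{W}h}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Tors}{\mathcal{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\asm}{\mathrm{asm}}
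\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Locality and the kernel of assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof that the Bartels--Nikolaus assembly functor of any compact ANR has a fully faithful right adjoint. The obstruction is local on the space, and it vanishes on constant cosheaves. We deduce Harr's theorem that the kernel of assembly categorifies the Whitehead spectrum and that the torsion cosheaf categorifies Whitehead torsion, with no triangulability hypothesis. Completed cosheaves enter only through their universal property.
\end{abstract}
{\small\tableofcontents}
\setcounter{section}{-1}

\section{Introduction}
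A homotopy equivalence $f\colon Y\to X$ of finite complexes has a torsion $\tau(f)$ in the Whitehead group $\Wh_1(X)$, and this class is the only obstruction to $f$ being simple \cite{Whi}. The group $\Wh_1(X)$ is $\pi_1$ of the Whitehead spectrum $\Wh(X)$, the cofiber of Waldhausen's assembly map. Bartels and Nikolaus lifted the assembly map to a functor
\[
  \asm\colon\ccoShv(X)\to\Sp^{\Pi X}
\]
from completed cosheaves to parametrized spectra. Harr \cite{Harr} then showed that, for triangulable $X$, both $\Wh(X)$ and $\tau(f)$ can be recovered from the kernel of this functor.

This article gives a simpler proof of Harr's theorem, which applies to all compact absolute neighborhood retracts (ANRs).

\begin{mainthm}\label{A}
The assignment $X\mapsto\WhC(X)=\ker(\asm)$ is a functor from compact ANRs to dualizable stable $\infty$-categories and strongly continuous functors. Moreover:
\begin{enumerate}[label=(\roman*)]
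\item There is a natural equivalence $K(\WhC(X))\simeq\Omega\Wh(X)$. In particular, $K_0(\WhC(X))\cong\Wh_1(X)$.
\item If $f\colon Y\to X$ is a homotopy equivalence of compact ANRs, then its torsion cosheaf $\Tors_f$ is a compact object of $\WhC(X)$, and $[\Tors_f]=\tau(f)$.
\end{enumerate}
\end{mainthm}

As in \cite{Harr}, the main step is a localization statement.

\begin{mainthm}\label{B}
For every compact ANR $X$, the functor $\asm\colon\ccoShv(X)\to\Sp^{\Pi X}$ has a fully faithful right adjoint.
\end{mainthm}

Harr proves this when $X$ has a suitable closed cover with contractible intersections. He glues along the cover by a codescent theorem for completed cosheaves, which rests on Efimov's analysis of internal mapping objects out of proper $\omega_1$-compact categories \cite[\S3]{EfiLim}. He also reports an independent proof by Nikolaus and Ramzi, which we have not seen. The shortest earlier argument that we know is in the survey of Mukherjee and Nikolaus \cite[\S8]{MN}. There $\asm$ is factored through ordinary cosheaves,
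\[
  \ccoShv(X)\xrightarrow{\ u\ }\coShv(X)\longrightarrow\Sp^{\Pi X},
\]
and one uses that both factors have fully faithful right adjoints. This is formal for the second factor. For $u$, the only proof known to us goes through the same work of Efimov.

To pass from Theorem~\ref{B} to Theorem~\ref{A}, one needs the following result.

\begin{mainthm}[Bartels--Efimov--Nikolaus]\label{C}
For compact ANRs $X$, the map $K(\asm)$ is naturally identified with Waldhausen's assembly map $A(\pt)\otimes\Pi X\to A(\Pi X)$.
\end{mainthm}

In \cite{Harr} this is quoted, with its main ingredient taken from Efimov's work on localizing motives \cite[Thm~11.1]{EfiRig}. We include an elementary proof, so that Theorem~\ref{A} does not depend on that work either.

\subsection{The idea}
We keep the factorization above, but we do not need to know that $u$ is a localization. It is enough that the counit $uu^R\to\id$ be invertible on \emph{locally constant} cosheaves, and this follows from two observations.

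First, the counit is invertible on constant cosheaves. The reason is that homology and the constant sheaf functor form an adjunction of strongly continuous functors, and every 2-functor preserves adjunctions.

Second, invertibility of the counit can be checked locally on $X$. The reason is that $\Shv(X)$ acts on completed cosheaves.

No good cover or gluing of categories is involved, and we never have to describe a general completed cosheaf.

\subsection{Plan of the paper}
After fixing conventions, we recall the assembly functor in \S\ref{s:asm} and prove Theorem~\ref{B} in \S\ref{s:B}. Theorem~\ref{C} is proved in \S\ref{s:C}, which readers who grant it may skip. Part (i) of Theorem~\ref{A} follows in \S\ref{s:Ai}, and part (ii) occupies \S\ref{s:tors}.

\subsection{Credits}
The Whitehead category, the torsion cosheaf and its composition formula are due to Harr, who also uses the adjunction behind Lemma~\ref{constant} to treat contractible spaces. The factorization in Lemma~\ref{factor} and the passage to compact supports in \S\ref{s:C} appear in \cite{MN}. Localizing a $\Shv(X)$-module over $X$ is a standard technique. Eilenberg swindles and excision arguments like those in \S\ref{s:C} are familiar from controlled algebra \cite{PW}, and we recognize assembly as in \cite{WW}. The cellular filtration in \S\ref{s:class} follows \cite{Harr} and \cite[Lecture~27]{Lur14}, and the triples used there go back to Bass \cite{Bass}.

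\section{Conventions}
Categories are $\infty$-categories, and $\Hom$ denotes the mapping spectrum. We write $F^R$ for the right adjoint of a functor $F$. We use the following standard material.
\begin{itemize}
\item A functor of presentable stable categories is \emph{continuous} if it preserves colimits, and \emph{strongly continuous} if its right adjoint also does. These span full subcategories $\Fun^{LL}\subseteq\Fun^L$ of the functor category. The category $\Prd$ of dualizable stable categories and strongly continuous functors has colimits, computed in $\mathrm{Pr}^L$, and it is closed symmetric monoidal \cite{EfiK,Ram,KNP}. Thus evaluation induces an equivalence
\begin{equation}\label{univ}
  \Fun^{LL}(\mathcal E,\Homd(\mathcal C,\mathcal D))\simeq\Fun^{LL}(\mathcal E\otimes\mathcal C,\mathcal D).
\end{equation}
This is an equivalence of categories and not only of anima, as one sees by replacing $\mathcal E$ with $\Fun([n]^{\mathrm{op}},\mathcal E)$.

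\item Continuous K-theory $K\colon\Prd\to\Sp$ extends nonconnective K-theory, preserves filtered colimits, and takes Verdier sequences to fiber sequences \cite{EfiK}. In particular, it is additive in cofiber sequences of strongly continuous functors.

\item We use the six operations for sheaves of spectra on locally compact Hausdorff spaces \cite{Vol}. The category $\Shv(X)$ is dualizable, $\Shv(X)\otimes\Shv(Y)\simeq\Shv(X\times Y)$, and pullback along a proper map is strongly continuous. For a spectrum $E$ and a locally closed $Z\subseteq X$, we let $E_Z$ be the constant sheaf on $Z$, extended by zero. The projection of a space or anima to a point has the same name as its source. We put $I=[0,1]$.

\item The anima of a space $X$ is $\Pi X$. A map $g$ of anima gives an adjunction $g_\sharp\dashv g^*$ on parametrized spectra. For an anima $B$ we identify
\begin{equation}\label{selfdual}
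  \Sp^B\simeq\Fun^L(\Sp^B,\Sp),\qquad L\mapsto B_\sharp(L\otimes-).
\end{equation}
The inverse is $\lambda\mapsto(\lambda\otimes\id)(\Delta_\sharp\bS_B)$, and $g_\sharp$ corresponds to $-\circ g^*$.

\item For a locally compact ANR $X$, the inclusion $\psi^*\colon\Sp^{\Pi X}\to\Shv(X)$ of local systems is fully faithful, continuous, symmetric monoidal and natural in $X$, and it has a left adjoint $\psi_\sharp$ \cite[App.~A]{HA}. Hence $X^*$ has a left adjoint $X_\sharp$, and $X_\sharp\bS_U=\bS[\Pi U]$ for $U$ open. Every point of an ANR has an open neighborhood whose inclusion is nullhomotopic, and every compact ANR is a homotopy retract of a finite complex \cite{Bor}.

\item A homotopy invariant functor $F$ from spaces to spectra has an \emph{assembly map}
\[
  \alpha_F\colon F(\pt)\otimes\Pi X\simeq\colim_{\Delta^n\to X}F(\Delta^n)\to F(X),
\]
natural in $X$ and $F$ \cite{WW}. For $F(X)=A(\Pi X)=K(\Sp^{\Pi X})$ this is Waldhausen's map, with cofiber $\Wh(X)$.
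\end{itemize}

\section{The Whitehead category}
\subsection{The assembly functor}\label{s:asm}
For a compact Hausdorff space $X$, the categories of \emph{cosheaves} and \emph{completed cosheaves} are
\[
  \coShv(X)=\Fun^L(\Shv(X),\Sp),\qquad\ccoShv(X)=\Homd(\Shv(X),\Sp).
\]
A map $f$ induces a strongly continuous functor $f_?=\Homd(f^*,\Sp)$ on completed cosheaves. Evaluation gives a continuous functor
\[
  u\colon\ccoShv(X)\to\coShv(X),\qquad u\mu=\ev(\mu,-),
\]
natural in $X$. By \eqref{univ}, it identifies the compact objects of $\ccoShv(X)$ with $\Fun^{LL}(\Shv(X),\Sp)$.

The unit and multiplication of $\Shv(X)$ are pullbacks along proper maps, so $\Shv(X)$ is a commutative algebra in $\Prd$. Therefore $\ccoShv(X)$ is a $\Shv(X)$-module in $\Prd$. The action corresponds under \eqref{univ} to $(F,\mu,G)\mapsto\ev(\mu,F\otimes G)$, so that
\begin{equation}\label{action}
  u(F\cdot\mu)=(u\mu)(F\otimes-).
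\end{equation}

\begin{defn}[Bartels--Nikolaus]
Let $X$ be a compact ANR and put $B=\Pi X$. Let $m\colon\Shv(X)\otimes\Sp^B\to\Shv(X)$ be the functor $F\boxtimes L\mapsto F\otimes\psi^*L$, and let $\delta$ be the left adjoint of $X_*m$. The \emph{assembly functor} $\asm$ is the composite
\[
  \ccoShv(X)\xrightarrow{\id\otimes\delta}\ccoShv(X)\otimes\Shv(X)\otimes\Sp^B\xrightarrow{\ev\otimes\id}\Sp^B.
\]
\end{defn}

\begin{lem}\label{factor}
The left adjoint $\delta$ exists, $\asm$ is strongly continuous, and under \eqref{selfdual} we have $\asm(\mu)=u\mu\circ\psi^*$.
\end{lem}
\begin{proof}
By the projection formula, $\Delta_\sharp\colon\Sp^B\rightleftarrows\Sp^B\otimes\Sp^B:\!\Delta^*$ is an adjunction of $\Sp^B$-modules, where $\Sp^B$ acts on the first factor. Extending scalars along $\psi^*$ turns $\Delta^*$ into $m$. So $m$ has a left adjoint, and it takes $\bS_X$ to $(\psi^*\otimes\id)\Delta_\sharp\bS_B$. Thus $\delta$ exists, this object is $\delta(\bS)$, and
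\[
  \asm(\mu)=((u\mu\circ\psi^*)\otimes\id)(\Delta_\sharp\bS_B).
\]
Finally, $\ev$ is strongly continuous, and so is $\delta$ because $X_*m$ is continuous.
\end{proof}

The formula exhibits $\asm$ as a natural transformation in $X$, since $u$ and $\psi^*$ are natural.

We also need some compact objects. For a map $g\colon Z\to X$ of compact ANRs, let $\chi(Z)=Z_\sharp g^*$. Its right adjoint $E\mapsto g_*E_Z$ is continuous, so $\chi(Z)$ is a compact object of $\ccoShv(X)$. Pullback of sections makes $\chi$ a covariant functor on compact ANRs over $X$. In the terminology of \cite{Harr}, $\chi(Z)$ is the image under $g_?$ of the local Wall object of $Z$.

\subsection{Proof of Theorem~\ref{B}}\label{s:B}
Let $X$ be a compact ANR. Consider the exact functor
\[
  Q=\cofib(uu^R\to\id)\colon\coShv(X)\to\coShv(X).
\]
A cosheaf is \emph{constant} if it has the form $E\otimes X_\sharp(-)$ for a spectrum $E$. For an open inclusion $j\colon U\to X$ we put $\varphi|_U=\varphi\circ j_!$.

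\begin{lem}\label{constant}
If $\varphi$ is constant, then $Q\varphi=0$.
\end{lem}
\begin{proof}
Precomposition with $X_\sharp\dashv X^*$ gives an adjunction $\Gamma\dashv\kappa$, where $\Gamma\varphi=\varphi(\bS_X)$ and $\kappa E=E\otimes X_\sharp(-)$. Both $X_\sharp$ and $X^*$ are strongly continuous, the latter because $X$ is compact. Applying $\Homd(-,\Sp)$ to them gives functors
\[
  \widehat\Gamma\colon\ccoShv(X)\rightleftarrows\Sp:\!\widehat\kappa\qquad\text{with}\quad\widehat\Gamma=\Gamma u,\quad u\widehat\kappa=\kappa .
\]
Since \eqref{univ} is an equivalence of categories, $\Homd(-,\Sp)$ is a 2-functor, and hence $\widehat\Gamma\dashv\widehat\kappa$. Explicitly, the unit corresponds under \eqref{univ} to $\ev(\mu,F)\to\ev(\mu,X^*X_\sharp F)$, and the counit $\widehat\Gamma\widehat\kappa=\Gamma\kappa\to\id$ is that of $\Gamma\dashv\kappa$. It follows that in
\[
  \Hom(\mu,\widehat\kappa E)\xrightarrow{\ u\ }\Hom(u\mu,\kappa E)\longrightarrow\Hom(\Gamma u\mu,E)
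\]
the second map and the composite are both adjunction equivalences. So the first map is an equivalence for all $\mu$, which says that the unit $\widehat\kappa E\to u^Ru\widehat\kappa E$ is invertible. By the triangle identity, the counit is invertible at $u\widehat\kappa E=\kappa E$.
\end{proof}

\begin{lem}\label{local}
Up to equivalence, $(Q\varphi)|_U$ depends only on $\varphi|_U$.
\end{lem}
\begin{proof}
Suppose first that $\varphi|_U=0$, and put $\nu=u^R\varphi$. By \eqref{action} and the adjunction $j_!\dashv j^*$,
\[
  \Hom(\bS_U\cdot\nu,\nu)\simeq\Hom(u\nu\circ j_!j^*,\varphi)\simeq\Hom((u\nu)|_U,\varphi|_U)=0.
\]
So the map $\bS_U\cdot\nu\to\nu$ is null. But $u$ takes it to $u\nu\circ j_!j^*\to u\nu$, which is an equivalence over $U$. Hence $(u\nu)|_U=0$, and so $(Q\varphi)|_U=0$.

For general $\varphi$, the cofiber of $\varphi j_!j^*\to\varphi$ vanishes over $U$. By the first case and exactness, $(Q\varphi)|_U\simeq(Q(\varphi|_U\circ j^*))|_U$.
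\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{factor}, $\asm$ is $u$ followed by $-\circ\psi^*$. The latter has right adjoint $-\circ\psi_\sharp$. Thus the counit of $\asm\dashv\asm^R$ at $\lambda\in\Fun^L(\Sp^{\Pi X},\Sp)$ is
\[
  uu^R(\lambda\psi_\sharp)\circ\psi^*\longrightarrow\lambda\psi_\sharp\psi^*\longrightarrow\lambda .
\]
The second map is invertible because $\psi^*$ is fully faithful. It remains to show that $Q(\lambda\psi_\sharp)=0$.

Let $j\colon U\to X$ be an open inclusion homotopic to the constant map at some point $x$. Then $j^*\psi^*\simeq j^*X^*x^*$. Passing to left adjoints gives $\psi_\sharp j_!\simeq x_\sharp X_\sharp j_!$. So $\lambda\psi_\sharp$ agrees over $U$ with the constant cosheaf $\lambda(x_\sharp\bS)\otimes X_\sharp(-)$. By Lemmas~\ref{constant} and~\ref{local}, $Q(\lambda\psi_\sharp)$ vanishes over $U$. Such sets $U$ cover $X$, so the images of the functors $j_!$ generate $\Shv(X)$ under colimits. Hence $Q(\lambda\psi_\sharp)=0$.
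\end{proof}

\begin{rmk}
The same proof shows that $\Homd(\Shv(X),\mathcal D)\to\mathcal D^{\Pi X}$ has a fully faithful right adjoint for every dualizable stable category $\mathcal D$.
\end{rmk}

\subsection{The K-theory of completed cosheaves}\label{s:C}
For a locally compact Hausdorff space $U$, put
\[
  h(U)=\colim_{Z\subseteq U\text{ compact}}K(\ccoShv(Z)).
\]
This is the left Kan extension of $K\circ\ccoShv$ from compact Hausdorff spaces, so it is functorial in all continuous maps. Theorem~\ref{C} will follow once we know that $h$ is homotopy invariant and excisive.

\begin{lem}\label{homotopy}
The functor $h$ is homotopy invariant.
\end{lem}
\begin{proof}
We first show that $\chi(\{0\})$ and $\chi(\{1\})$ have the same class in $K_0$ of the stable category $\Fun^{LL}(\Shv(I),\Sp)$.

For $J=(a,b]\subseteq I$, put $P_J=\cofib(\chi(\{a\})\to\chi([a,b]))$. Its right adjoint is $E\mapsto E_J$. If $J'$ and $J''$ are the left and right halves of $J$, then $E_{J''}\to E_J\to E_{J'}$ is a fiber sequence, so $P_{J'}\to P_J\to P_{J''}$ is a cofiber sequence. Now let $J$ range over all dyadic intervals $(k2^{-n},(k+1)2^{-n}]$ with $n\ge0$ and $0\le k<2^n$, and form $P=\bigoplus_JP_J$ in $\coShv(I)$.

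We claim that $P$ is strongly continuous. Its right adjoint is $E\mapsto\prod_JE_J$, so it suffices to show that $\bigoplus_JE_J\to\prod_JE_J$ is an equivalence. On $I$ this can be checked on stalks, where the map induces
\[
  \colim_{V\ni t}\bigoplus_J\pi_*E_J(V)\longrightarrow\colim_{V\ni t}\prod_J\pi_*E_J(V).
\]
This is injective. Given $V$, choose an open $W\ni t$ with $\overline W\subseteq V$. All but finitely many $J$ satisfy $\overline J\subseteq V$ or $\overline J\cap W=\varnothing$. In the first case $E_J(V)=0$, and in the second $E_J(W)=0$. So restriction from $V$ to $W$ carries the product into the sum, which proves surjectivity and the claim.

The summands $P'=\bigoplus_JP_{J'}$ and $P''=\bigoplus_JP_{J''}$ of $P$ are then strongly continuous too. There is a cofiber sequence $P'\to P\to P''$. On the other hand $P=P_{(0,1]}\oplus P'\oplus P''$, since every dyadic interval other than $(0,1]$ is a half of exactly one other. Hence $[P_{(0,1]}]=0$, that is, $[\chi(\{0\})]=[\chi(I)]$. By symmetry $[\chi(\{1\})]=[\chi(I)]$.

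For compact $Z$, the assignment $\varphi\mapsto\ev\otimes\varphi$ defines, by \eqref{univ}, an exact functor
\[
  \Fun^{LL}(\Shv(I),\Sp)\to\Fun^{LL}(\ccoShv(Z),\ccoShv(Z\times I)).
\]
It takes $\chi(\{t\})$ to $(i_t)_?$, where $i_t(z)=(z,t)$. By additivity, $h(i_0)\simeq h(i_1)$. So homotopic maps of compact spaces induce homotopic maps on $h$, and $h(Z\times I)\to h(Z)$ is an equivalence. Passing to the colimit gives the same for noncompact spaces.
\end{proof}

\begin{lem}\label{MV}
If $U$ and $V$ are open in a compact Hausdorff space $X$, then $h(U\cup V)$ is the pushout of $h(U)\leftarrow h(U\cap V)\to h(V)$.
\end{lem}
\begin{proof}
Put $H=\ccoShv(X)$, and let $H_U\subseteq H$ consist of those $\mu$ with $\bS_{X\setminus U}\cdot\mu=0$. The inclusion has the continuous right adjoint $\bS_U\cdot-$, so $H_U$ is a subobject of $H$ in $\Prd$. The functor $\bS_{X\setminus V}\cdot-$ identifies both $H_U/H_{U\cap V}$ and $H_{U\cup V}/H_V$ with the full subcategory of objects of the form $\bS_{U\setminus V}\cdot\mu$. Hence $U\mapsto K(H_U)$ has the required pushout property. We will identify this functor with $h$.

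Let $Z\subseteq X$ be closed, and consider the Verdier sequence $\Shv(X\setminus Z)\to\Shv(X)\to\Shv(Z)$. By \eqref{univ}, $\ccoShv(Z)\to H$ is a monomorphism in $\Prd$, and a strongly continuous $G\colon\mathcal E\to H$ factors through it exactly when $(uGe)|_{X\setminus Z}=0$ for all $e\in\mathcal E$. For $W\subseteq Z\subseteq U$ with $W$ and $U$ open, we get inclusions of subobjects
\[
  H_W\subseteq\ccoShv(Z)\subseteq H_U .
\]
The first follows from \eqref{action}. For the second, the action $\Shv(X\setminus Z)\otimes\ccoShv(Z)\to H$ corresponds to the zero functor under \eqref{univ}, and $\bS_{X\setminus U}$ is extended by zero from $X\setminus Z$.

Thus the directed families $\{\ccoShv(Z)\}_{Z\subseteq U}$ and $\{H_W\}_{\overline W\subseteq U}$ are mutually cofinal. The colimit of the second is $H_U$, because its members are full subcategories with strongly continuous inclusions and $\mu\simeq\colim_W\bS_W\cdot\mu$ for $\mu\in H_U$. So the natural functor $\colim_Z\ccoShv(Z)\to H_U$ is an equivalence. Now apply $K$.
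\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{homotopy}, $h$ has an assembly map $\alpha_h$, which is an equivalence for empty or contractible spaces. Let $X=X'\cup e$ be a finite complex, where $e$ is an open cell of top dimension $n$. Cover $X$ by $e$ and by the complement of the center of $e$. These sets and their intersection are homotopy equivalent to $\pt$, $X'$ and $S^{n-1}$. By Lemma~\ref{MV} and induction on the dimension and the number of top cells, $\alpha_h$ is an equivalence for $X$. It is then an equivalence for compact ANRs, since these are homotopy retracts of finite complexes.

The transformation $K(\asm)\colon h(X)\to A(\Pi X)$ is an equivalence for $X=\pt$. By naturality of assembly maps in the functor, $K(\asm)\circ\alpha_h$ is therefore Waldhausen's map.
\end{proof}

\subsection{The fiber of assembly}\label{s:Ai}
\begin{defn}[Harr]
The \emph{Whitehead category} of a compact ANR $X$ is $\WhC(X)=\ker(\asm)\subseteq\ccoShv(X)$.
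\end{defn}

\begin{proof}[Proof of Theorem~\ref{A}, apart from (ii)]
By Theorem~\ref{B}, the inclusion $\iota$ of $\WhC(X)$ has right adjoint $\fib(\id\to\asm^R\asm)$, and this is continuous by Lemma~\ref{factor}. So $\WhC(X)$ is dualizable, and
\[
  \WhC(X)\to\ccoShv(X)\to\Sp^{\Pi X}
\]
is a Verdier sequence in $\Prd$. Since $\asm$ is natural, each $f_?$ restricts to the kernels, where it has the continuous right adjoint $\iota^Rf_?^R\iota$. The sequence is thus functorial in $X$. Applying $K$ and Theorem~\ref{C} gives $K(\WhC(X))\simeq\fib K(\asm)\simeq\Omega\Wh(X)$.
\end{proof}

\section{The torsion cosheaf}\label{s:tors}
\begin{cons}[Harr]
The \emph{torsion cosheaf} of a map $f\colon Y\to X$ of compact ANRs is the compact object
\[
  \Tors_f=\cofib(\chi(Y)\to\chi(X))\in\ccoShv(X).
\]
Its value on $\bS_U$, for $U$ open, is the cofiber of $\bS[\Pi f^{-1}U]\to\bS[\Pi U]$.
\end{cons}

\subsection{Formal properties}
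For $g\colon Z\to X$, a local system $L$ on $X$ and a spectrum $E$, we have
\[
  \Hom(\chi(Z)(\psi^*L),E)\simeq\Hom(g^*\psi^*L,E_Z)\simeq\Hom(g^*L,E_{\Pi Z}),
\]
naturally in $Z$. So $\chi(Z)\circ\psi^*\simeq(\Pi Z)_\sharp g^*$, and Lemma~\ref{factor} gives a natural equivalence
\begin{equation}\label{asmchi}
  \asm(\chi(Z))\simeq g_\sharp\bS_{\Pi Z}.
\end{equation}
If $f$ is a homotopy equivalence, it follows that $\asm(\Tors_f)=0$. Hence $\Tors_f$ is a compact object of $\WhC(X)$.

\begin{lem}\label{rules}
Let $f\colon Y\to X$ and $g\colon Z\to Y$ be homotopy equivalences of compact ANRs.
\begin{enumerate}[label=(\alph*)]
\item We have $[\Tors_{fg}]=[\Tors_f]+f_*[\Tors_g]$ in $K_0(\WhC(X))$.
\item If $f^{-1}U\to U$ is a homotopy equivalence for all open $U\subseteq X$, then $\Tors_f=0$.
\item The class $[\Tors_f]$ depends only on the homotopy class of $f$.
\end{enumerate}
\end{lem}
\begin{proof}
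The maps $\chi(Z)\to\chi(Y)\to\chi(X)$ give a cofiber sequence $f_?\Tors_g\to\Tors_{fg}\to\Tors_f$, which proves (a). Part (b) holds because the sheaves $\bS_U$ generate $\Shv(X)$. For (c), let $p\colon Y\times I\to Y$ be the projection. By (a) and (b), the equation $pi_t=\id$ gives $p_*[\Tors_{i_t}]=0$. As $p_*$ is an isomorphism by Theorem~\ref{A}(i), we get $[\Tors_{i_t}]=0$. So $[\Tors_{Gi_0}]=[\Tors_G]=[\Tors_{Gi_1}]$ for any homotopy $G$ starting at $f$.
\end{proof}

\subsection{Classical torsion}\label{s:classical}
Everything below splits over path components. So let $X$ be connected, with base point $x$, fundamental group $\pi$ and universal cover $\widetilde X$. Let $\ell\colon\Sp^{\Pi X}\to D(\bZ\pi)$ be the linearization $L\mapsto\bZ\pi\otimes_{\bS[\Omega X]}L_x$. The identification of $\pi_1\Wh(X)$ with $\Wh_1(X)=K_1(\bZ\pi)/\langle\pm\pi\rangle$ comes from the following.

\begin{fact}[{\cite{Wal}; see also \cite[Lectures 20 and 27]{Lur14}}]\label{low}
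The functor $\ell$ induces isomorphisms $A_i(\Pi X)\cong K_i(\bZ\pi)$ for $i=0,1$. Waldhausen's assembly map is injective on $\pi_0$, and on $\pi_1$ its image is $\langle\pm\pi\rangle$.
\end{fact}

The torsion of a homotopy equivalence $f\colon Y\to X$ is defined in three steps \cite{Coh,Cha}.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that $f$ is the inclusion of a subcomplex of a finite CW complex. The cellular chain complex $(C_*,d)$ of $(\widetilde X,\widetilde Y)$ is acyclic, and oriented lifts of the cells give it a $\bZ\pi$-basis. Then $\tau(f)$ is the class of the matrix of $d+\gamma\colon C_\odd\to C_\even$, for any chain contraction $\gamma$.
\item If $X$ and $Y$ are finite CW complexes, deform $f$ to a cellular map. Factor this map as $pi$ through its mapping cylinder, and put $\tau(f)=p_*\tau(i)$.
\item For compact ANRs, theorems of Edwards and Chapman give homeomorphisms $X\times I^\infty\cong X'\times I^\infty$ and $Y\times I^\infty\cong Y'\times I^\infty$, where $X'$ and $Y'$ are finite complexes and $I^\infty$ is the Hilbert cube. The projections give homotopy equivalences $X\simeq X'$ and $Y\simeq Y'$. Then $\tau(f)$ is the torsion of the resulting map $Y'\to X'$, transported to $\Wh_1(X)$.
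\end{enumerate}

\subsection{The class of the torsion cosheaf}\label{s:class}
Put $C=\ell\circ\asm$. By \eqref{asmchi}, $C\chi(Z)$ is naturally the singular chain complex of $Z\times_X\widetilde X$. By Fact~\ref{low} and the five lemma,
\[
  K_0(\WhC(X))\cong\pi_0\fib\bigl(K(C)\colon K(\ccoShv(X))\to K(\bZ\pi)\bigr),
\]
and the identification of $\Wh_1(X)$ with this group is induced by the boundary map $\partial$ on $K_1(\bZ\pi)$.

A \emph{triple} $(a,\phi,b)$ consists of compact objects $a,b\in\ccoShv(X)$ and an equivalence $\phi\colon Ca\to Cb$. It determines a point $b-a$ of $\Omega^\infty K(\ccoShv(X))$ together with a nullhomotopy of its image, and hence a class $[a,\phi,b]\in K_0(\WhC(X))$. These classes obey the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item They are additive in cofiber sequences. Indeed, triples form a stable category, and the construction is induced by the map from its K-theory to $K(\ccoShv(X))\times_{K(\bZ\pi)}K(\ccoShv(X))$ followed by the difference map to the fiber.
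\item We have $[a,\phi,b]+[b,\phi',c]=[a,\phi'\phi,c]$, by concatenation of paths. In particular $[a,\id,a]=0$.
\item By construction, $[0,0,t]=[t]$ for compact $t\in\WhC(X)$, and $[a,\phi,a]=\partial[\phi]$. The latter fixes the sign of $\partial$ in the usual way, so that $\partial[C\alpha]=[\cofib\alpha]$ for an endomorphism $\alpha$ of $a$ inverted by $\asm$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
The projections in steps (2) and (3) of \S\ref{s:classical} satisfy the hypothesis of Lemma~\ref{rules}(b). By that lemma, we may therefore assume that $f$ is the inclusion of a subcomplex $Y$ of a finite CW complex $X$. Let $X_n$ be the union of $Y$ and the $n$-skeleton, with $X_{-1}=Y$, and put
\[
  t_n=\Sigma^{-n}\cofib(\chi(Y)\to\chi(X_n)),\qquad c_n=\Sigma^{-n}\cofib(\chi(X_{n-1})\to\chi(X_n)).
\]
There are cofiber sequences $t_n\to c_n\to t_{n-1}$. Since $C_*$ is acyclic, $C$ takes them to the short exact sequences
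\[
  0\to Z_n\to C_n\xrightarrow{\ d\ }Z_{n-1}\to0
\]
of modules in degree zero, where $Z_n$ denotes the cycles. (Any sign in $d$ can be absorbed into the orientations of the cells.) These sequences split, because $C_*$ is bounded and free. Choose splittings, and let $\phi_n\colon Z_n\oplus Z_{n-1}\to C_n$ be the resulting isomorphisms.

The triple $(t_n\oplus t_{n-1},\phi_n,c_n)$ is an extension of $(t_{n-1},\id,t_{n-1})$ by $(t_n,\id,t_n)$, so its class is zero. Fix an even $N\ge\dim X$ and put $t=t_0\oplus\dots\oplus t_{N-1}$. Summing over odd and over even $n\le N$ gives
\[
  [t,\phi_\odd,c_\odd]=0=[t\oplus t_N,\phi_\even,c_\even].
\]
We have $t_N=\Sigma^{-N}\Tors_f$, so $[t,\id,t\oplus t_N]=[\Tors_f]$ by (R1) and (R3). Now (R2) yields
\begin{equation}\label{oddeven}
  [\Tors_f]=[c_\odd,\phi_\even\phi_\odd^{-1},c_\even].
\end{equation}
Here $\phi_\even\phi_\odd^{-1}=d+\gamma$, where $\gamma$ is the chain contraction determined by the splittings.

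It remains to account for the bases. For an $n$-cell $e$ of $X$ outside $Y$, regard $D^n$ as a space over $X$ by the characteristic map, and put
\[
  c_e=\Sigma^{-n}\cofib(\chi(S^{n-1})\to\chi(D^n)).
\]
The map $\bigoplus_ec_e\to c_n$ is an equivalence. Indeed, by proper base change, the right adjoints of both sides are $E\mapsto\Sigma^nE_{X_n\setminus X_{n-1}}$, and the induced map between them is the identity.

Let $s=\chi(\{x\})$, so that $Cs=\bZ\pi$. The chosen oriented lift of $e$ gives an isomorphism $\beta_e\colon Cs\to Cc_e$. Extend the characteristic map over $D^n\vee I$, using a path to $x$ that determines the chosen lift. Then the triple $(s,\beta_e,c_e)$ is induced from a triple on $D^n\vee I$. The Whitehead group of this contractible space vanishes, so $[s,\beta_e,c_e]=0$.

By (R1) and (R2), we may thus use the cellular bases to replace both $c_\odd$ and $c_\even$ in \eqref{oddeven} by $s^{\oplus r}$, where $r$ is the common rank of $C_\odd$ and $C_\even$. If $M$ is the matrix of $d+\gamma$ in these bases, then (R3) gives
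\[
  [\Tors_f]=[s^{\oplus r},M,s^{\oplus r}]=\partial[M].
\]
This is $\tau(f)$ under the identification $\Wh_1(X)\cong K_0(\WhC(X))$.
\end{proof}

\end{document}
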